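\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[CB norms of $k$-positive maps to second order]{Completely Bounded Norms of $k$-positive Maps to Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d_k(\M_n)$ be the largest completely bounded norm of a unital $k$-positive map defined on the matrix algebra $\M_n$. We prove that for all $2\leq k<n$,
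\[
 d_k(\M_n)=\frac{n+k}{2\sqrt{nk}}\Big(1+\Delta_{n,k}\,\frac{n-k}{nk}\Big)
 \qquad\text{with}\qquad \frac14\leq\Delta_{n,k}\leq40 .
\]
If $k\to\infty$ and $k/n\to0$, every limit point of $\Delta_{n,k}$ lies between $0.5$ and $0.531$.

The lower bounds come from explicit maps attached to square Young diagrams. The upper bounds come from holomorphic polynomials on the unitary group.
\end{abstract}

\maketitle

\section{Introduction}

A unital map between operator systems is completely positive exactly when its completely bounded norm equals $1$. This norm therefore measures how far a unital $k$-positive map is from being completely positive. Here $\phi$ is called \emph{$k$-positive} if $\id_k\otimes\phi$ is positive, and $\|\phi\|_{cb}=\sup_m\|\id_m\otimes\phi\|$.

Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman \cite{ADMPR} introduced the parameters
\begin{align*}
 r_k(\M_n)&=\sup\{\|\phi\|_{cb} : \phi:\cl T\to\M_n \text{ unital and $k$-positive}\},\\
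 d_k(\M_n)&=\sup\{\|\phi\|_{cb} : \phi:\M_n\to\cl T \text{ unital and $k$-positive}\},
\end{align*}
where $\cl T$ runs over all operator systems. They proved that $r_k(\M_n)=(2n-k)/k$, that $d_1(\M_n)=n$, and that
\begin{equation}\label{eq:old}
 \max\Big\{c\sqrt{\frac nk},\ 1+\frac{2(n-k)}{n(nk-1)}\Big\}\leq d_k(\M_n)\leq\frac{2n-k}{k}
\end{equation}
for $1\leq k\leq n$, with a constant $c$ of order $10^{-2}$. The case $k=1$ has since been extended to C*-algebras by Rahaman and Wasilewski \cite{RW}.

Our main result determines the leading term of $d_k(\M_n)$ and the exact order of the next term, uniformly in the whole range $2\leq k<n$. Define $\Delta_{n,k}$ by
\begin{equation}\label{eq:Delta}
 d_k(\M_n)=\frac{n+k}{2\sqrt{nk}}\Big(1+\Delta_{n,k}\,\frac{n-k}{nk}\Big).
\end{equation}
Theorems \ref{thm:upper} and \ref{thm:lower} show that
\begin{equation}\label{eq:main}
 \frac14\leq\Delta_{n,k}\leq40\qquad(2\leq k<n).
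\end{equation}
When both $k$ and $n-k$ tend to infinity, Theorems \ref{thm:asymptotic} and \ref{thm:lower} give
\begin{equation}\label{eq:main-asymptotic}
 \frac{n}{2(n+k)}-o(1)\leq\Delta_{n,k}\leq\frac{3}{4\sqrt2}+o(1).
\end{equation}
For $k=o(n)$ the two sides tend to $0.5$ and $0.5303\ldots$. The estimate \eqref{eq:main} is also precise enough to describe the approach to complete positivity. For instance, $d_{n-1}(\M_n)-1$ has order $n^{-2}$, while \eqref{eq:old} places it between the orders $n^{-3}$ and $n^{-1}$.

The lower bounds follow from
\begin{equation}\label{eq:lower-intro}
 d_k(\M_n)\geq\max_{a\in\{1,\dots,n\}}\frac{a(n+k-1)}{a^2+n(k-1)} ,
\end{equation}
which we obtain from the representation of the unitary group whose Young diagram is an $a\times a$ square. The leading factor in \eqref{eq:Delta} is the lower bound that one gets by taking two-point distributions in the free probability construction of Collins, Hayden and Nechita \cite{CHN}, so \eqref{eq:lower-intro} improves on that bound for every $k<n$. Equivariant positive maps were studied in \cite{BCS,Huber}, and rectangular diagrams were used to test $k$-positivity in \cite{CC}.

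For the upper bounds, we test a $k$-positive map against combinations of the powers of $S(z\otimes I)$. Here $z$ is a Haar unitary, and $-S$ is the sign of a Choi matrix. This is justified by a comparison of two inner products on polynomials, which is a form of the norm formulas of Faraut and Kor\'anyi \cite{FK}, realized in the oscillator representation \cite{KV}. The error terms are controlled by operator-valued relatives of the identity $\E|\tr z^l|^2=l$, $1\leq l\leq n$, of Diaconis and Shahshahani \cite{DS}. We prove the versions that we need.

We do not determine $d_k(\M_n)$ exactly. Equality holds in \eqref{eq:lower-intro} for $k=1$ and $k=n$, and it may hold for all $k$; see Remark \ref{rem:open}.

\section{Background}\label{sec:background}

We view elements of $\M_n\otimes\M_m$ as $n\times n$ block matrices, and write $\tr_1W=\sum_iW_{ii}$. A vector in $\C^n\otimes\C^m$ has \emph{Schmidt rank at most $k$} if it is a sum of $k$ elementary tensors. A self-adjoint $W\in\M_n\otimes\M_m$ is \emph{$k$-block positive} if $\langle x,Wx\rangle\geq0$ for all such vectors $x$. In that case $\tr_1W\geq0$, and $\tr W>0$ unless $W=0$. A map $\phi:\M_n\to\M_m$ is $k$-positive if and only if its Choi matrix $\sum E_{ij}\otimes\phi(E_{ij})$ is $k$-block positive; see \cite[Section 2]{CHN}. The following duality is standard.

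\begin{prop}\label{prop:duality}
For $1\leq k\leq n$, the number $d_k(\M_n)$ is the supremum of $\|W\|_1/\tr W$ over all $m$ and all nonzero $k$-block positive $W\in\M_n\otimes\M_m$.
\end{prop}

\begin{proof}
Let $\phi:\M_n\to\cl B(H)$ be unital and $k$-positive. Since $\phi$ preserves adjoints, $\|\phi\|_{cb}$ is the supremum of $\langle\xi,(\phi\otimes\id_m)(X)\xi\rangle$ over all $m$, self-adjoint contractions $X$ and unit vectors $\xi$. As a function of $X$, this expression equals $\tr(WX)$ for a $k$-block positive $W$ of trace $1$. This gives one inequality.

Conversely, let $W$ be $k$-block positive of trace $1$. After a small perturbation, we may assume that $\rho=\tr_1W$ is invertible. Then $\phi(E_{ij})=\rho^{-1/2}W_{ij}\rho^{-1/2}$ defines a unital $k$-positive map. For the unit vector $\xi=\sum_j\rho^{1/2}e_j\otimes e_j$ we have $\langle\xi,(\phi\otimes\id_m)(X)\xi\rangle=\tr(WX^T)$. Hence $\|\phi\|_{cb}\geq\|W\|_1$.
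\end{proof}

The same operator appears in the upper and in the lower bounds. Let $\pi$ be a finite-dimensional polynomial unitary representation of the unitary group $\cl U_n$, and let $d\pi$ be its derivative, extended linearly to $\M_n$. Set
\[
 D_{ij}=d\pi(E_{ji}),\qquad J=\sum_{i,j}E_{ij}\otimes D_{ij}.
\]
Then $D_{ij}^*=D_{ji}$, so $J$ is self-adjoint. It commutes with $u\otimes\pi(u)$ for all $u\in\cl U_n$.

We recall its spectrum. The representation $\pi$ is a sum of irreducible representations $V_\lambda$, indexed by Young diagrams with at most $n$ rows. By Pieri's rule \cite{FH}, $\C^n\otimes V_\lambda$ is the sum of the $V_\nu$, where $\nu$ is obtained by adding one box to $\lambda$ in some row $i\leq n$. On this summand
\begin{equation}\label{eq:content}
 J=\lambda_i+1-i .
\end{equation}
Indeed, the Casimir operator acts on $V_\lambda$ as $C_\lambda=\sum_i\lambda_i(\lambda_i+n+1-2i)$, and $2J=C_\nu-C_\lambda-n$. In particular $J\geq1-n$. If $\pi$ is homogeneous of degree $l$, then
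\begin{equation}\label{eq:Jbasic}
 \|J\|\leq l,\qquad \tr_1J=l .
\end{equation}

Finally, let $\psi=(\psi_{ij})$ be a real function of $J$. It commutes with $E_{ji}\otimes I+I\otimes D_{ij}$. Taking the $(j,q)$ entry of this relation and summing over $j$, we get
\begin{equation}\label{eq:commute}
 \big((n+J)\psi\big)_{iq}=\sum_j\psi_{jq}D_{ij}+\delta_{iq}\tr_1\psi .
\end{equation}

\section{Polynomials on the unitary group}\label{sec:polynomials}

Let $\cl P_l$ be the space of homogeneous holomorphic polynomials of degree $l$ in the entries of $z\in\M_n$, and let $\cl P=\bigoplus_l\cl P_l$. We give $\cl P$ the inner product of $L^2(\cl U_n)$, for which this sum is orthogonal, and we write $\E$ for the Haar integral. Operators on $\cl P$ also act on polynomials with coefficients in a finite-dimensional Hilbert space, and $\|\cdot\|_2$ denotes the resulting Hilbert space norms.

We will use twice the following observation: an element of $\cl P_l$ that vanishes on all matrices of rank at most $l$ is zero. This holds because each monomial involves at most $l$ rows of $z$.

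From now until Section \ref{sec:lower}, $\pi$ is right translation on $\cl P$, that is, $(\pi(u)f)(z)=f(zu)$. With $\partial_{pi}=\partial/\partial z_{pi}$, we have
\[
 D_{ij}=\sum_pz_{pj}\partial_{pi}.
\]
The operator $J$ acts on columns of $n$ polynomials by $(Jf)_i=\sum_jD_{ij}f_j$, and on matrices column by column. We also need the self-adjoint operator $K$ that acts on rows by
\[
 (KF)_j=\sum_iD_{ij}F_i ,
\]
and on matrices row by row. Let $P$ be the orthogonal projection onto the rows of the form $Gz$, with $G$ a row of polynomials.

\begin{lemma}\label{lem:K}
Let $1\leq l\leq n$.
\begin{enumerate}
\item On rows of degree $l$, the operators $K$ and $P$ have the same range, and $K\geq(n-l+1)P$. Hence $\|PF\|_2\leq\|KF\|_2/(n-l+1)$.
\item For $G\in\M_n\otimes\cl P_{l-1}$ we have $\|\tr(Gz)\|_2^2\leq\frac{l}{n-l+1}\|G\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $KF=(\dv F)z$, where $(\dv F)_p=\sum_i\partial_{pi}F_i$. Moreover $\dv(Gz)=(n+\widetilde J)G$, where $(\widetilde JG)_p=\sum_{q,i}z_{qi}\partial_{pi}G_q$. The substitution $z\mapsto z^T$ shows that $\widetilde J$ is unitarily equivalent to $J$, so $n+\widetilde J\geq n-l+1$ in degree $l-1$. Since $G\mapsto Gz$ is an isometry, (1) follows.

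For (2), let $h=\tr(Gz)$. Then $\|h\|_2^2=\langle hI_n,Gz\rangle\leq\|P(hI_n)\|_2\|G\|_2$, and
\[
 (n-l+1)\|P(hI_n)\|_2^2\leq\langle hI_n,K(hI_n)\rangle=\sum_q\langle h,D_{qq}h\rangle=l\|h\|_2^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:traces}
Let $1\leq l<n$. For $h\in\cl P_l$, the rows of $(n+J)^{-1}(hI_n)$ lie in the kernel of $P$. Moreover, as operators on $\cl P_l$,
\[
 \tr_1\frac1{n+J}=1,\qquad \tr_1\frac{J^2}{n+J}=l .
\]
\end{lemma}

\begin{proof}
Let $\psi=(n+J)^{-1}$ and $h'=(1-\tr_1\psi)h$. The adjoint of \eqref{eq:commute} reads $\sum_jD_{ji}\psi_{qj}=\delta_{iq}(1-\tr_1\psi)$, which says that $K(\psi(hI_n))=h'I_n$. So $h'I_n=Gz$ for some polynomial matrix $G$. Thus $h'$ vanishes on all singular matrices, and $h'=0$ because $l<n$. This proves the first two assertions. The last one follows from $J^2/(n+J)=J-n+n^2/(n+J)$ and \eqref{eq:Jbasic}.
\end{proof}

Now fix a unitary $S\in\M_n\otimes\M_m$. We write $z$ for $z\otimes I_m$ and set
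\[
 U=Sz\in\M_n\otimes\M_m\otimes\cl P_1 .
\]
This matrix is unitary for $z\in\cl U_n$. Since $D_{ij}U=U(E_{ji}\otimes I_m)$, the Leibniz rule gives
\begin{align}
 D_{ij}(U^l)_{qr}&=\sum_{s=1}^l(U^s)_{qj}(U^{l-s})_{ir},\label{eq:DU}\\
 J(GU)&=(JG)U+I_n\otimes\tr_1(GU)\label{eq:Leibniz}
\end{align}
for every $G\in\M_n\otimes\M_m\otimes\cl P$. For a real function $\theta=\theta(c)$ on $[-l,l]$, define two elements of $\M_n\otimes\M_m$ by
\[
 \Omega_l(\theta)=\E\big[(\theta(J)U^l)(U^l)^*\big],\qquad
 \Sigma_l(\theta)=\E\big[(\theta(J)U^l)(\theta(J)U^l)^*\big].
\]
We need to estimate them in operator norm, independently of $m$ and $S$. We begin with an exact identity, which will cancel the first order error terms.

\begin{lemma}\label{lem:exact}
For $0\leq l<n$ we have $\Omega_l\big(\frac{c}{n+c}\big)=0$.
\end{lemma}

\begin{proof}
Let $G_l=(n+J)^{-1}U^l$. For $l\geq1$, \eqref{eq:Leibniz} gives
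\[
 G_l=G_{l-1}U-(n+J)^{-1}\big(I_n\otimes\tr_1(G_{l-1}U)\big).
\]
The rows of $U^l$ lie in the range of $P$, and by Lemma \ref{lem:traces} the rows of the last term lie in its kernel. Hence $\E[G_l(U^l)^*]=\E[G_{l-1}(U^{l-1})^*]$. By induction $\Omega_l(\frac1{n+c})=\frac1nI$, and the claim follows.
\end{proof}

Let $\eta=(\eta_1,\dots,\eta_n)$ be a constant unit row vector, where each $\eta_i$ is a row of length $m$. For $q,a,b\in\{1,\dots,n\}$, define
\[
 v^l_{qab}=\eta_b(U^l)_{qa},\qquad
 w^l_{qab}=\sum_{s=1}^l\sum_i\eta_i(U^s)_{qa}(U^{l-s})_{ib}.
\]
We regard $v^l$ and $w^l$ as families of rows labelled by $(q,a)$, with $b$ running along each row. Then $\|v^l\|_2^2=n$ and $w^0=0$. By \eqref{eq:DU}, for $l\geq1$,
\begin{equation}\label{eq:vw}
 (Kv^l)_{qab}=w^l_{qba},\qquad w^l=v^l+w^{l-1}U .
\end{equation}

\begin{lemma}\label{lem:w}
For $0\leq l<n$ we have $\|w^l\|_2^2\leq ln^3/(n-l)^2$.
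\end{lemma}

\begin{proof}
Let $\beta_l=\|w^l\|_2$ and $l\geq1$. The rows of $w^{l-1}U$ lie in the range of $P$, and $\|Pv^l\|_2\leq\beta_l/(n-l+1)$ by Lemma \ref{lem:K} and \eqref{eq:vw}. Therefore
\[
 \beta_l^2\leq n+\beta_{l-1}^2+\frac{2\beta_{l-1}\beta_l}{n-l+1}
 \leq n+\beta_{l-1}^2+\frac{\beta_{l-1}^2+\beta_l^2}{n-l+1}.
\]
Multiplying by $(n-l+1)^2$ gives
\[
 (n-l)(n-l+1)\beta_l^2\leq(n-l+1)(n-l+2)\beta_{l-1}^2+n^3 .
\]
By induction, the left side is at most $ln^3$.
\end{proof}

\begin{lemma}\label{lem:calculus}
Let $0\leq l\leq n/2$, and suppose that $|\theta(c)|\leq\Lambda|c|$ on $[-l,l]$. Then $\|\eta\,\theta(J)U^l\|_2\leq4\Lambda l$ for every unit row $\eta$. Consequently
\[
 \|\Omega_l(\theta)\|\leq4\Lambda l,\qquad\|\Sigma_l(\theta)\|\leq16\Lambda^2l^2 .
\]
\end{lemma}

\begin{proof}
The case $l=0$ is trivial. Let $l\geq1$ and $\psi=\theta(J)/(n+J)$. By \eqref{eq:commute} and \eqref{eq:DU},
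\[
 (\eta\,\theta(J)U^l)_r=\sum_{i,q}\theta(J)_{iq}\,\eta_i(U^l)_{qr}
 =\sum_{j,q}\psi_{jq}w^l_{qjr}+(\tr_1\psi)(\eta U^l)_r .
\]
Lemma \ref{lem:traces} gives
\begin{gather*}
 \sum_{j,q}\psi_{jq}\psi_{jq}^*=\tr_1\psi^2\leq\frac{\Lambda^2}{n-l}\tr_1\frac{J^2}{n+J}=\frac{\Lambda^2l}{n-l},\\
 \pm\tr_1\psi\leq\Lambda\tr_1\frac{l+J^2}{2\sqrt l\,(n+J)}=\Lambda\sqrt l .
\end{gather*}
Using Lemma \ref{lem:w}, we obtain
\[
 \|\eta\,\theta(J)U^l\|_2\leq\Lambda l\Big(\frac n{n-l}\Big)^{3/2}+\Lambda\sqrt l\leq4\Lambda l .
\]
The bounds on $\Omega_l$ and $\Sigma_l$ follow by Cauchy--Schwarz.
\end{proof}

The last lemma is needed only for the constant in \eqref{eq:main-asymptotic}. The implied constants in it are absolute.

\begin{lemma}\label{lem:sharp}
For $0\leq l\leq n/2$ there is a positive $T_l\in\M_m$ such that
\[
 \max\big\{\|\Omega_l(c^2)\|,\|T_l\|\big\}\leq\frac{l^2}2+O\Big(l+\frac{l^3}n\Big),
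 \qquad \|\Sigma_l(c)-I_n\otimes T_l\|=O\Big(\frac{l^3}n\Big).
\]
\end{lemma}

\begin{proof}
For $1\leq s\leq l$, let $h_s=\tr_1U^s$, which we identify with $I_n\otimes h_s$. By \eqref{eq:Leibniz},
\begin{equation}\label{eq:JU}
 JU^s=(JU^{s-1})U+h_s .
\end{equation}
Apply Lemma \ref{lem:K}(2) to $G=(I_n\otimes\zeta)U^{s-1}S$, where $\zeta$ is a unit row of length $m$. As $\|G\|_2^2=n$, we get $\|\E h_sh_s^*\|\leq sn/(n-s+1)$. So $T_l=\sum_{s=1}^l\E h_sh_s^*$ satisfies the stated norm bound.

Next, \eqref{eq:vw} gives
\[
 \big(K(\eta h_s)\big)_j=\sum_qw^s_{qjq}=(\eta U^s)_j+\sum_q(w^{s-1}U)_{qjq}.
\]
For each $j$, the last sum is a trace of the kind treated in Lemma \ref{lem:K}(2). Hence Lemmas \ref{lem:K} and \ref{lem:w} yield
\begin{equation}\label{eq:Ph}
 \|P(\eta h_s)\|_2\leq\frac{1+\sqrt{\frac s{n-s+1}}\,\|w^{s-1}\|_2}{n-s+1}\leq\frac{s+O(1+s^2/n)}n .
\end{equation}
By \eqref{eq:JU}, $\Omega_l(c)=\sum_{s=1}^l\E[h_s(U^s)^*]$. The rows of $U^s$ lie in the range of $P$, so \eqref{eq:Ph} gives $n\|\Omega_l(c)\|\leq l^2/2+O(l+l^3/n)$. Now write
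\[
 c^2=nc-n^2\frac c{n+c}+\frac{c^3}{n+c}.
\]
In $\Omega_l(c^2)$, the second term contributes nothing by Lemma \ref{lem:exact}, and the third contributes $O(l^3/n)$ by Lemma \ref{lem:calculus}.

Finally, \eqref{eq:JU} also shows that
\[
 \eta\big(\Sigma_l(c)-I_n\otimes T_l\big)\eta^*=2\re\sum_{s=1}^l\big\langle\eta(JU^{s-1})U,\,P(\eta h_s)\big\rangle .
\]
By Lemma \ref{lem:calculus} and \eqref{eq:Ph}, the $s$-th term is $O(s^2/n)$.
\end{proof}

\section{Upper bounds for matrix algebras}\label{sec:upper}

Throughout this section $2\leq k<n$, and $W\in\M_n\otimes\M_m$ is nonzero and $k$-block positive. We choose a self-adjoint unitary $S$ with $SW=WS=-|W|$. The order of magnitude of $d_k(\M_n)$ has a short proof.

\begin{prop}\label{prop:crude}
We have $d_k(\M_n)\leq\sqrt{n/(k-1)}$.
\end{prop}

\begin{proof}
Let $Q\in\M_n$ be a uniformly random diagonal projection of rank $k-1$, and let $p=(k-1)/n$. Every column of $y=\sqrt p\,I+(Q\otimes I_m)S$ has Schmidt rank at most $k$, so $\tr(Wyy^*)\geq0$. The mean of $yy^*$ is $2p(I+\sqrt p\,S)$. Hence $\sqrt p\,\|W\|_1\leq\tr W$, and Proposition \ref{prop:duality} applies.
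\end{proof}

To go further we need test vectors of higher degree. They are supplied by the next proposition, which is proved in Appendix \ref{app}. Set
\[
 \tau(c)=\sqrt{\frac{k+c}{n+c}} .
\]

\begin{prop}\label{prop:transfer}
Let $g\in\C^n\otimes\C^m\otimes\cl P$ have degree less than $k$, and let $y=zg+\tau(J)g$. Then $\E\langle y,Wy\rangle\geq0$.
\end{prop}

We use the notation
\[
 t=\frac kn,\qquad\omega=\frac{n-k}{nk},\qquad\delta(c)=\tau(c)-\sqrt t .
\]
The leading factor in \eqref{eq:Delta} equals $(1+t)/(2\sqrt t)$. A direct computation gives
\begin{gather}
 2\sqrt t\,\delta(c)+\delta(c)^2=(1-t)\frac c{n+c},\label{eq:delta1}\\
 \delta(c)=\frac{\sqrt t\,\omega\,c}{1+c/n+\sqrt{(1+c/n)(1+c/k)}} .\label{eq:delta2}
\end{gather}

\begin{lemma}\label{lem:master}
Let $L<k$, and let $\alpha_0,\dots,\alpha_L\geq0$ satisfy $\sum\alpha_l^2=1$. Put $\alpha_{-1}=\alpha_{L+1}=0$ and $\gamma=\sum\alpha_{l-1}\alpha_l$. Then
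\[
 2\gamma\sqrt t\,\|W\|_1\leq(1+t)\tr W+R,
\]
where
\[
 R=\sum_{l=0}^L\frac{\alpha_l}{\sqrt t}\re\tr\Big[\big(\alpha_{l-1}|W|-\sqrt t\,\alpha_lW\big)\Omega_l(\delta^2)\Big]
 +\sum_{l=0}^L\alpha_l^2\tr\big[W\Sigma_l(\delta)\big].
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:transfer} to each column of $g=\sum_l\alpha_lU^l$, where $U=Sz$. This gives $\tr(W\E yy^*)\geq0$ for $y=zg+\tau(J)g$. Since $zU^{l-1}=SU^l$, the part of $y$ of degree $l$ is
\[
 y_l=B_lU^l+\alpha_l\,\delta(J)U^l,\qquad B_l=\alpha_{l-1}S+\sqrt t\,\alpha_lI,
\]
for $0\leq l\leq L+1$; the second term is absent when $l=L+1$. Different degrees are orthogonal, and $\sum_lB_l^2=(1+t)I+2\gamma\sqrt t\,S$. Therefore
\[
 \E yy^*=(1+t)I+2\gamma\sqrt t\,S+\sum_{l=0}^L\Big(\alpha_l\big(\Omega_l(\delta)B_l+B_l\Omega_l(\delta)^*\big)+\alpha_l^2\Sigma_l(\delta)\Big).
\]
By \eqref{eq:delta1} and Lemma \ref{lem:exact}, $\Omega_l(\delta)=-\Omega_l(\delta^2)/(2\sqrt t)$. It remains to take the trace against $W$ and use $SW=-|W|$.
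\end{proof}

We can now prove the uniform upper bound.

\begin{thm}\label{thm:upper}
For all $2\leq k<n$,
\[
 d_k(\M_n)\leq\frac{n+k}{2\sqrt{nk}}\Big(1+40\,\frac{n-k}{nk}\Big).
\]
\end{thm}

\begin{proof}
Let $N=\omega^{-1/2}$. If $N^2\leq20$, then $1+40\omega\geq3$. The claim then follows from Proposition \ref{prop:crude}, because $\sqrt{n/(k-1)}\leq2\sqrt2\cdot\frac{n+k}{2\sqrt{nk}}$.

Assume that $N^2>20$, and let $L=\lfloor N/2\rfloor$. Since $N^2\leq k(k+1)$, we have $2L<k+1$, that is, $L\leq k/2$. Take $\alpha_l$ proportional to $\sin\frac{(l+1)\pi}{L+2}$. Then
\[
 \gamma=\cos\frac\pi{L+2}\geq1-\frac{20}{(N+2)^2}.
\]
By \eqref{eq:delta2}, $|\delta(c)|\leq\sqrt t\,\omega|c|$ for $|c|\leq k/2$. So Lemma \ref{lem:calculus} gives, for $l\leq L$,
\[
 \|\Omega_l(\delta^2)\|\leq4t\omega^2L^2\leq t\omega,\qquad\|\Sigma_l(\delta)\|\leq16t\omega^2L^2\leq4t\omega .
\]
As $\sum\alpha_l(\alpha_{l-1}+\alpha_l)\leq2$, it follows that $R\leq6\sqrt t\,\omega\|W\|_1$. By Lemma \ref{lem:master},
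\[
 \frac{1+t}{2\sqrt t}\cdot\frac{\tr W}{\|W\|_1}\geq1-\frac{20}{(N+2)^2}-\frac3{N^2}.
\]
For $N^2>20$ we have $N^2+40\leq\frac32(N+2)^2$ and $N^2+40\leq3N^2$. Hence the right side is at least $1-39/(N^2+40)\geq(1+40\omega)^{-1}$. Proposition \ref{prop:duality} completes the proof.
\end{proof}

For large $k$ and $n-k$, choosing the coefficients $\alpha_l$ becomes a ground state problem for a harmonic oscillator on the half-line.

\begin{thm}\label{thm:asymptotic}
As $\min\{k,n-k\}\to\infty$,
\[
 d_k(\M_n)\leq\frac{n+k}{2\sqrt{nk}}\Big(1+\Big(\frac3{4\sqrt2}+o(1)\Big)\frac{n-k}{nk}\Big).
\]
\end{thm}

\begin{proof}
Note that $\omega\to0$. Fix a smooth function $\varphi\geq0$ with compact support in $(0,\infty)$ and $\int\varphi^2=1$. Take $\alpha_l$ proportional to $\varphi(l\sqrt\omega)$. Then $L=O(\omega^{-1/2})=o(k)$, since $1/(\omega k^2)=1/k+1/(n-k)$. All the error terms below are uniform in $W$, $m$ and $l\leq L$.

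By \eqref{eq:delta2}, $\delta(c)=\frac12\sqrt t\,\omega c\,(1+o(1))$ uniformly for $|c|\leq L$. Applying Lemma \ref{lem:calculus} to the remainders gives, in operator norm,
\[
 \Omega_l(\delta^2)=\frac{t\omega^2}4\Omega_l(c^2)+o(t\omega),\qquad
 \Sigma_l(\delta)=\frac{t\omega^2}4\Sigma_l(c)+o(t\omega).
\]
Since $\tr_1W\geq0$, we have $\tr[W(I_n\otimes T_l)]\leq\|T_l\|\tr W$. So Lemma \ref{lem:sharp} yields
\[
 \|\Omega_l(\delta^2)\|\leq\frac{t\omega^2l^2}8+o(t\omega),\qquad
 \tr[W\Sigma_l(\delta)]\leq\frac{t\omega^2l^2}8\tr W+o(t\omega)\|W\|_1 .
\]
The matrix $|W|-\sqrt t\,W$ is positive, so
\[
 \big\|\alpha_{l-1}|W|-\sqrt t\,\alpha_lW\big\|_1\leq\alpha_l\big(\|W\|_1-\sqrt t\tr W\big)+|\alpha_l-\alpha_{l-1}|\,\|W\|_1 .
\]
Moreover $\sum\alpha_l|\alpha_l-\alpha_{l-1}|=o(1)$. When these estimates are inserted in $R$, the main terms containing $\tr W$ cancel, and we are left with
\[
 R\leq\sqrt t\,\|W\|_1\Big(\frac{\omega^2}8\sum_ll^2\alpha_l^2+o(\omega)\Big).
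\]
Since $1-\gamma=\frac12\sum(\alpha_l-\alpha_{l-1})^2$, Lemma \ref{lem:master} and the convergence of Riemann sums give
\[
 \frac{1+t}{2\sqrt t}\cdot\frac{\tr W}{\|W\|_1}\geq1-\frac\omega2\int_0^\infty\Big(\varphi'(x)^2+\frac{x^2}8\varphi(x)^2\Big)dx-o(\omega).
\]
The function $\varphi_0(x)=xe^{-x^2/(4\sqrt2)}$ vanishes at $0$ and satisfies $-\varphi_0''+\frac{x^2}8\varphi_0=\frac3{2\sqrt2}\varphi_0$. Normalized smooth cutoffs of $\varphi_0$ therefore bring the integral arbitrarily close to $3/(2\sqrt2)$. The theorem follows from Proposition \ref{prop:duality}.
\end{proof}

\section{An explicit lower bound on \texorpdfstring{$d_k(\M_n)$}{dk(Mn)}}\label{sec:lower}

For $1\leq a\leq n$, let $\pi_a$ be the irreducible representation of $\cl U_n$ whose Young diagram is the $a\times a$ square. Consider the map
\[
 \phi_a(X)=\frac{(k-1)\tr(X)\,I+d\pi_a(X^T)}{n(k-1)+a^2},\qquad X\in\M_n .
\]
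For $k=a=1$ this is the transpose.

\begin{thm}\label{thm:lower}
Let $1\leq k\leq n$ and $1\leq a\leq n$. The map $\phi_a$ is unital and $k$-positive, and
\[
 \|\phi_a\|_{cb}\geq\frac{a(n+k-1)}{a^2+n(k-1)} .
\]
Consequently,
\begin{equation}\label{eq:lower}
 d_k(\M_n)\geq\frac{n+k-1}{\sqrt{4n(k-1)+1}}\geq\frac{n+k}{2\sqrt{nk}}\sqrt{1+\frac{n-k}{k(n+k)}} .
\end{equation}
For $2\leq k<n$ this gives $\Delta_{n,k}\geq\frac14$ and $\Delta_{n,k}\geq\frac n{2(n+k)}-\frac1{8k}$.
\end{thm}

\begin{proof}
Let $\pi_a$ act on $\C^m$, and let $J$ be the associated operator from Section \ref{sec:background}. Since $d\pi_a(I_n)=a^2I$, the map $\phi_a$ is unital. Its Choi matrix is a positive multiple of $W=J+(k-1)I$.

The compression of $J$ to $\C^k\otimes\C^m$ is the operator associated with the restriction of $\pi_a$ to $\cl U_k$. This restriction is again polynomial, so the compression is at least $1-k$ by \eqref{eq:content}. As $J$ commutes with every $u\otimes\pi_a(u)$, the same holds with $\C^k$ replaced by any $k$-dimensional subspace of $\C^n$. Thus $W$ is $k$-block positive.

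A box can be added to the square only in row $1$ or in row $a+1$. By \eqref{eq:content}, $J^2=a^2I$, so $J/a$ is unitary. Also $\tr J=a^2m$. Hence
\[
 \tr W=m\big(a^2+n(k-1)\big),\qquad\|W\|_1\geq\tr(WJ/a)=ma(n+k-1).
\]
The map built from $W/\tr W$ in the proof of Proposition \ref{prop:duality} is $\phi_a$, and the bound on $\|\phi_a\|_{cb}$ follows.

Choose $a\in\{1,\dots,n\}$ with $a(a-1)\leq n(k-1)\leq a(a+1)$. Then
\[
 \big(a^2+n(k-1)\big)^2=\big(a^2-n(k-1)\big)^2+4a^2n(k-1)\leq a^2\big(1+4n(k-1)\big),
\]
which gives the first inequality in \eqref{eq:lower}. For the second, let $e=n-k$ and note that $(k+1)(4n(k-1)+1)\leq4nk^2$. Therefore
\begin{align*}
 \frac{(n+k-1)^2}{4n(k-1)+1}-\frac{(n+k)^2}{4nk}
 &=\frac{e(e+2)}{4n(k-1)+1}-\frac{e^2}{4nk}\\
 &\geq\frac{e(e+2)(k+1)-e^2k}{4nk^2}\geq\frac{e(n+k)}{4nk^2},
\end{align*}
as required.

With $t$ and $\omega=(1-t)/k$ as in Section \ref{sec:upper}, the last factor in \eqref{eq:lower} is $\sqrt{1+\omega/(1+t)}$. It is at least $1+\omega/4$, since $\frac1{1+t}-\frac12\geq\frac{1-t}4\geq\frac\omega{16}$. It is also at least $1+\frac\omega{2(1+t)}-\frac{\omega^2}8$. These two estimates give the bounds on $\Delta_{n,k}$.
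\end{proof}

This completes the proof of \eqref{eq:main} and \eqref{eq:main-asymptotic}. We record a consequence that is most informative when $k$ is close to $n$.

\begin{cor}
For all $2\leq k<n$,
\[
 \frac18\cdot\frac{(n-k)^2}{n\sqrt{nk}}\leq d_k(\M_n)-1\leq61\cdot\frac{(n-k)^2}{n\sqrt{nk}} .
\]
\end{cor}

\begin{proof}
Let $x=(n-k)^2/(n\sqrt{nk})$. The quantity $\frac{n+k}{2\sqrt{nk}}-1$ equals $\frac{nx}{2(\sqrt n+\sqrt k)^2}$, which lies between $x/8$ and $x/2$. Moreover $\frac{n+k}{2\sqrt{nk}}\,\omega\leq x\big(\frac1k+\frac1{n-k}\big)\leq\frac32x$. Now use \eqref{eq:main}.
\end{proof}

\begin{remark}
The cone dual to the $k$-block positive matrices consists of the positive matrices of Schmidt number at most $k$. By Proposition \ref{prop:duality}, $1/d_k(\M_n)$ is therefore the largest $r$ such that $I+X$ has Schmidt number at most $k$ for all $m$ and all self-adjoint $X\in\M_n\otimes\M_m$ with $\|X\|\leq r$. For $k=1$ this correspondence is described in \cite{RW}. Our results give this radius to second order for all $2\leq k<n$.
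\end{remark}

\begin{remark}\label{rem:open}
We do not know whether equality always holds in \eqref{eq:lower-intro}. Equality would give, for example, $d_2(\M_3)=8/7$, and
\[
 d_k(\M_n)=\frac{n+k-1}{2\sqrt{n(k-1)}}
\]
whenever $k\geq2$ and $n(k-1)$ is a perfect square. It would also show that the lower bound in \eqref{eq:main-asymptotic} is sharp. For fixed $k$ and large $n$, our upper and lower bounds on $d_k(\M_n)$ differ by a factor $1+O(1/k)$. For $k=2$ they are asymptotic to $\sqrt n$ and $\frac12\sqrt n$.
\end{remark}

\appendix

\section{From Gaussian matrices to the unitary group}\label{app}

Let $X$ be an $n\times k$ matrix and $Y$ a $k\times n$ matrix of independent variables, and let $\cl F$ be the space of polynomials in their entries. We give $\cl F$ the Fock inner product, for which $\|1\|=1$ and multiplication by a variable is adjoint to differentiation in that variable. We regard $X$ and $Y$ as multiplication operators on columns with entries in $\cl F$, and denote their adjoints by $X^*$ and $Y^*$. For $f\in\cl P$, write $\widehat f=f(XY)\in\cl F$.

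Define a positive, degree-preserving operator $A$ on $\cl P$ by
\[
 \langle\widehat f,\widehat h\rangle_{\cl F}=\langle f,Ah\rangle .
\]
The substitutions $X\mapsto uX$ and $Y\mapsto Yu$, for $u\in\cl U_n$, are unitary on $\cl F$. So $A$ commutes with left and right translations, and in particular with $J$. It is invertible in degrees at most $k$, by the observation on ranks made at the start of Section \ref{sec:polynomials}.

\begin{lemma}\label{lem:A}
If $f\in\C^n\otimes\cl P$ has degree less than $k$, then
\[
 A^{1/2}(zf)=z\,\big((k+J)(n+J)\big)^{1/2}A^{1/2}f .
\]
\end{lemma}

\begin{proof}
For $h\in\cl P$, the chain rule gives
\[
 \frac{\partial\widehat h}{\partial Y_{ai}}=\sum_pX_{pa}\widehat{\partial_{pi}h},\qquad
 \frac{\partial\widehat h}{\partial X_{pa}}=\sum_iY_{ai}\widehat{\partial_{pi}h}.
\]
It follows that, for every column $f$,
\begin{equation}\label{eq:Fock}
 Y^*Y\widehat f=\big((k+J)f\big)^{\wedge},\qquad X^*XY\widehat f=Y\big((n+J)f\big)^{\wedge}.
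\end{equation}
Since $\widehat{zf}=XY\widehat f$, we obtain, for all columns $f$ and $f'$,
\[
 \langle zf',A(zf)\rangle=\langle f',(k+J)(n+J)Af\rangle .
\]
Let $l<k$. By Lemma \ref{lem:K}(1) and the substitution $z\mapsto z^T$, the space $z(\C^n\otimes\cl P_l)$ is the range of a matrix whose entries are generators of left translations. It is therefore invariant under $A$. As $f\mapsto zf$ is an isometry, we conclude that $A(zf)=z(k+J)(n+J)Af$ in degree $l$. The operators $k+J$, $n+J$ and $A$ are positive and commute in this degree, so we may take square roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Let $\Gamma=X+Y^*$, the $n\times k$ matrix with entries $X_{ia}+\partial/\partial Y_{ai}$. We use the complex Hermite polynomials $H_{p,q}$ of a standard complex Gaussian variable $\zeta$ \cite{Ito}. They are orthogonal, have squared norms $p!\,q!$, and satisfy $\zeta H_{p,q}=H_{p+1,q}+qH_{p,q-1}$. Sending $\prod X_{ia}^{p_{ia}}Y_{ai}^{q_{ia}}$ to $\prod H_{p_{ia},q_{ia}}(\zeta_{ia})$ thus embeds $\cl F$ isometrically in the $L^2$ space of an $n\times k$ Gaussian matrix $(\zeta_{ia})$. Under this embedding, $\Gamma$ becomes multiplication by that matrix. For $x\in\C^k\otimes\C^m\otimes\cl F$, the vector $\Gamma x$ therefore becomes a random vector of Schmidt rank at most $k$, and so
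\[
 \langle\Gamma x,W\Gamma x\rangle_{\cl F}\geq0 .
\]

Since $g$ has degree less than $k$, we can write $g=((k+J)(n+J))^{1/2}A^{1/2}f$ with $f$ of degree less than $k$. Take $x=Y\widehat f$. By \eqref{eq:Fock}, $\Gamma x=(zf+(k+J)f)^{\wedge}$. By Lemma \ref{lem:A},
\[
 A^{1/2}\big(zf+(k+J)f\big)=zg+\tau(J)g=y .
\]
The operators $A$ and $W$ act on different tensor factors, so $\E\langle y,Wy\rangle=\langle\Gamma x,W\Gamma x\rangle_{\cl F}\geq0$.
\end{proof}

\end{document}
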